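# Strong factorization of analytic Triebel–Lizorkin spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohn and Verbitsky, and Rydhe in the vector-valued case, factored analytic Triebel–Lizorkin spaces on the disc with one factor in a Hardy space. We prove that all three indices can be split:
$$F^{s_1+s_2}_{p,q}=F^{s_1}_{p_1,q_1}\cdot F^{s_2}_{p_2,q_2}$$
for all $s_1,s_2<0$ and all Hölder-related exponents in $(0,\infty]$. This gives strong factorization of Bergman spaces with different weights, answering a question of Duan, Rättyä, Wang and Wu. For functions with values in any Banach space, $\lfloor s/s_2\rfloor+1$ products suffice, where $s=s_1+s_2$. In infinite dimensions at least $s/s_2$ products are needed.

## 1. Introduction

### The spaces

Let $dA$ be area measure and $d\xi$ normalized arc length on $\mathbb T=\partial\mathbb D$. Write $\Gamma(\xi)$ for the Stolz angle at $\xi$ and $S(I)$ for the Carleson box over an arc $I$. Put
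$$L(z)=\log\frac1{1-|z|^2},\qquad \widetilde\Delta=\tfrac14(1-|z|^2)^2\Delta,\qquad d\lambda=\frac{dA}{(1-|z|^2)^2},$$
so that $\widetilde\Delta L=1$. For finite $p,q$, the tent quasi-norms are
$$\|F\|_{T_{p,q}}=\Big\|\Big(\int_{\Gamma(\xi)}|F|^q\,d\lambda\Big)^{1/q}\Big\|_{L^p(\mathbb T)},\qquad \|F\|^q_{T_{\infty,q}}=\sup_I\frac1{|I|}\int_{S(I)}\frac{|F|^q\,dA}{1-|z|^2}.$$
For $q=\infty$ we use $\|\sup_{\Gamma(\xi)}|F|\|_{L^p}$.

Let $X$ be a complex Banach space. We write $\mathcal F^\psi_{p,q}(X)$ for the space of analytic $f:\mathbb D\to X$ with $e^{-\psi}\|f\|\in T_{p,q}$, and omit $X$ if $X=\mathbb C$. Call a real function $\psi\in C^2(\mathbb D)$ *regular* if $\widetilde\Delta\psi$ lies between two positive constants. For $s<0$, the Triebel–Lizorkin space is
$$F^s_{p,q}(X)=\mathcal F^{-sL}_{p,q}(X).$$
Section 6 shows that this agrees with the definition by fractional derivatives, for all $p,q$.

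Throughout, the exponents lie in $(0,\infty]$ and satisfy
$$\frac1p=\frac1{p_1}+\frac1{p_2},\qquad \frac1q=\frac1{q_1}+\frac1{q_2}.$$
The identity $E=E_1\cdot E_2$ means that multiplication $E_1\times E_2\to E$ is bounded, and that every $f\in E$ is a single product $f_1f_2$ with $\|f_1\|\|f_2\|\lesssim\|f\|$.

### Previous results

* Cohn and Verbitsky [CV] proved $F^s_{p,q}=H^p\cdot F^s_{\infty,q}$. Rydhe [Ry] proved $F^s_{p,q}(X)=H^p\cdot F^s_{\infty,q}(X)$ for $s<0$, $p<\infty$ and $1\le q<\infty$, leaving $q<1$ untreated. He also showed that the vector values cannot be put in the Hardy factor when $X$ is an infinite-dimensional Hilbert space. These theorems split only the index $p$.
* Horowitz [Ho] proved $A^p_\alpha=A^{p_1}_\alpha\cdot A^{p_2}_\alpha$ for Bergman spaces. In our notation this is the case $p_j=q_j$, $s_1q_1=s_2q_2$. The extensions in [HS, PR, KR] also use one common weight.
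* For different weights, Pau and Zhao [PZ] and Duan, Rättyä, Wang and Wu [DRWW] proved *weak* factorization, by infinite sums of products. The authors of [DRWW] explicitly leave open whether strong factorization holds.
* Chen and Liu [CL] recently proved weak factorization with all three indices split, for finite exponents. Like [PZ], their result holds on the unit ball.

### New results

**Theorem 1.** *If $\psi_1,\psi_2$ are regular, then $\mathcal F^{\psi_1+\psi_2}_{p,q}=\mathcal F^{\psi_1}_{p_1,q_1}\cdot\mathcal F^{\psi_2}_{p_2,q_2}$. In particular,*
$$F^{s_1+s_2}_{p,q}=F^{s_1}_{p_1,q_1}\cdot F^{s_2}_{p_2,q_2}\qquad(s_1,s_2<0).$$

For a radial weight $\omega$, put $\widehat\omega(r)=\int_r^1\omega$. The two-sided doubling class $\mathcal D$ consists of those $\omega$ for which, with some $0<a\le b$,
$$\Big(\frac{1-r}{1-t}\Big)^a\lesssim\frac{\widehat\omega(r)}{\widehat\omega(t)}\lesssim\Big(\frac{1-r}{1-t}\Big)^b\qquad(0\le r\le t<1).$$
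The following corollary answers the question in [DRWW].

**Corollary 2.** *Let $p_1,p_2<\infty$, and let $\omega,\omega_1,\omega_2\in\mathcal D$ satisfy $\widehat\omega^{1/p}\approx\widehat\omega_1^{1/p_1}\widehat\omega_2^{1/p_2}$. Then $A^p_\omega=A^{p_1}_{\omega_1}\cdot A^{p_2}_{\omega_2}$.*

**Theorem 3.** *Let $X$ be a complex Banach space and $s<0$.*

**(a)** *$F^s_{p,q}(X)=H^{p_1}\cdot F^s_{p_2,q}(X)$ for all $0<p,q\le\infty$, with an outer first factor.*

**(b)** *Let $s=s_1+s_2$ with $s_1,s_2<0$, and let $N>s/s_2$ be an integer. Then $f\in F^s_{p,q}(X)$ if and only if*
$$f=\sum_{j=1}^Ng_jh_j,\qquad g_j\in F^{s_1}_{p_1,q_1},\quad h_j\in F^{s_2}_{p_2,q_2}(X).$$
*The infimum of $\sum\|g_j\|\|h_j\|$ is comparable to $\|f\|$.*

**(c)** *Let $E=F^{s_2}_{p_2,q_2}(X)$ with $s<s_2<0$, or let $E=H^{p_2}(X)$ and $s_2=0$. Suppose every $f\in F^s_{p,q}(X)$ is a sum of $N$ products $g_jh_j$, with $h_j\in E$ and $g_j$ arbitrary scalar analytic functions. Then*
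$$N\ge\frac{ds}{s+(d-1)s_2}\qquad\text{for every integer }2\le d\le\dim X.$$

Thus, when the smoothness is split, a single product suffices only if $\dim X\le1$. If $\dim X=\infty$ and $s/s_2\notin\mathbb Z$, the least number of products in (b) is exactly $\lceil s/s_2\rceil$. If $s/s_2$ is an integer, it is $s/s_2$ or $s/s_2+1$, and we do not decide which. Part (c) also sharpens Rydhe's negative result: putting the vector values in the Hardy factor requires $\dim X$ products.

The main step is a pointwise factorization theorem.

**Theorem 4.** *Let $\Phi_1,\Phi_2\in C^2(\mathbb D)$ be real and $\Phi=\Phi_1+\Phi_2$. Suppose that $0\le\widetilde\Delta\Phi\le M$, and that $\Delta\Phi_j\ge\delta\Delta\Phi$ for $j=1,2$ and some $\delta>0$. Then every analytic $f$ with $|f|\le e^\Phi$ is a product $f_1f_2$ of analytic functions with $|f_j|\le C(M,\delta)e^{\Phi_j}$.*

To prove it, we split $\log|f|$ into two subharmonic functions by duality (Section 2). This divides each zero of $f$ fractionally between the factors. We then round the fractions (Section 3).

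## 2. Splitting subharmonic functions

Theorem 4 is conformally invariant, so we work in the upper half-plane $\mathbb H$, where $\widetilde\Delta=y^2\Delta$. The variable is $\zeta=x+iy$, and $y_a=\operatorname{Im}a$. Put
$$\beta(\zeta,a)=\frac{4yy_a}{|\zeta-\bar a|^2},\qquad G_a(\zeta)=\log\Big|\frac{\zeta-\bar a}{\zeta-a}\Big|=-\tfrac12\log(1-\beta),\qquad k_a(\zeta)=\frac{y_a}{|\zeta-a||\zeta-\bar a|^2}.$$
We first note that
$$|\nabla(G_a/y)|\lesssim k_a.\tag{1}$$
By translation and dilation we may take $a=i$. The bound is clear for $|\zeta-i|\le\frac12$. Elsewhere $\tau=2y/(1+|\zeta|^2)$ stays away from $1$, and
$$\frac{G_i}y=\frac2{1+|\zeta|^2}\cdot\frac{\operatorname{artanh}\tau}\tau$$
has gradient $O((1+|\zeta|)^{-3})$.

Let $e_2=(0,1)$, and for $t\ge0$ define the vector field
$$B_tw=(y-t)\nabla w-we_2.$$
Then $B_0w=y^2\nabla(w/y)$ and $\operatorname{div}B_0w=y\Delta w$.

**Lemma 5.** *If $W\ge0$ is superharmonic on $\mathbb H$, then*
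$$\int_{\mathbb H}|B_0W|\,(1+y^{-1/2})\,k_i\,dA\lesssim W(i).$$

*Proof.* By the Riesz–Herglotz representation, $W$ is a positive superposition of Green functions, Poisson kernels and the function $y$. We have $B_0y=0$. Poisson kernels are limits of $G_a/y_a$, together with their gradients. By Fatou's lemma and (1), it therefore suffices to prove
$$\int Yk_ak_i\,dA\lesssim G_a(i),\qquad Y=y^2+y^{3/2}.$$
We use the bounds
$$Yk_i\le2|\zeta-i|^{-1},\qquad Yk_a\le y_a\big(|\zeta-a|^{-1}+|\zeta-a|^{-3/2}\big).\tag{2}$$
Let $R=\max(|a|,4)$. Then $G_a(i)\ge\beta(i,a)/2\gtrsim y_aR^{-2}$. On $|\zeta|\ge2R$ the integrand is $O(y_a|\zeta|^{-4})$, which contributes $O(y_aR^{-2})$.

Suppose $|a|\ge4$. On $|\zeta|\le R/2$, use $k_a\lesssim y_aR^{-3}$ and the first bound in (2). On $R/2\le|\zeta|\le2R$, use $k_i\lesssim R^{-3}$ and the second bound. Both regions contribute $O(y_aR^{-2})$.

Suppose $|a|<4$. The region $|\zeta|\le8$, $|\zeta-i|\ge\frac12$ contributes $O(y_a)$ by the second bound in (2). On $|\zeta-i|<\frac12$ the integrand is $O(y_a|\zeta-a|^{-1}|\zeta-i|^{-1})$. Its integral is at most a constant times $y_a(1+\log^+|a-i|^{-1})\lesssim G_a(i)$. ∎

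Let $\mathcal W_M$ be the class of nonnegative $w\in L^1_{\rm loc}(\mathbb H)$ with $\Delta w\le My^{-2}$ in the sense of distributions. We use the representative for which $w+M\log y$ is superharmonic. In particular, $\nabla w\in L^1_{\rm loc}$ and $\Delta w$ is a Radon measure.

The next estimate is the key to the paper. It is a weighted analogue of the bound $\|\Delta|\eta|\|\le2\|\Delta\eta\|_{L^1}$ that follows from Kato's inequality (compare [BP]).

**Proposition 6.** *There is an absolute constant $C_0\ge1$ such that, for all $w\in\mathcal W_M$ and all real $\eta\in C_c^\infty(\mathbb H)$,*
$$\int|\eta|\,d(\Delta w)\le C_0\int(w+M)|\Delta\eta|\,dA.$$

*Proof.* We first show that
$$\int|B_0w|\,k_z\,dA\lesssim w(z)+M.\tag{3}$$
By translation and dilation we may take $z=i$. Let $0<t\le\frac12$. Both $w+M\log(y/t)$ and $M\log(y/t)$ are nonnegative and superharmonic on $\{y>t\}$. Apply Lemma 5 to each in the coordinate $\zeta'=(\zeta-it)/(1-t)$, which fixes $i$ and satisfies $k_i(\zeta')\gtrsim k_i(\zeta)$. This gives
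$$\int_{y>t}|B_tw|\,\big(1+(y-t)^{-1/2}\big)\,k_i\,dA\lesssim w(i)+M\log(1/t).$$
Since $B_0=2B_{t/2}-B_t$, the region $y>\frac12$ contributes $O(w(i)+M)$ to (3). The same identity gives
$$\int_{t<y\le2t}|B_0w|\,k_i\,dA\lesssim t^{1/2}\big(w(i)+M\log(2/t)\big).$$
Summing over $t=2^{-j}$, $j\ge2$, proves (3).

The function $|\eta/y|$ is Lipschitz with compact support, so
$$\int|\eta|\,d(\Delta w)=-\int\nabla|\eta/y|\cdot B_0w\,dA\le\int|\nabla(\eta/y)|\,|B_0w|\,dA.$$
Green's formula $\eta=-\frac1{2\pi}\int G_z\,\Delta\eta(z)\,dA(z)$ and (1) give $|\nabla(\eta/y)|\lesssim\int k_z|\Delta\eta(z)|\,dA(z)$. Now apply Fubini's theorem and (3). ∎

**Lemma 7.** *Let $m,g$ be real measurable functions with $0\le m\le My^{-2}$ and $|g|\le1/C_0$. If $w\in\mathcal W_M$ and $\Delta w\le m$, then there are $w_\pm\in\mathcal W_M$ with*
$$w_++w_-=w+M,\qquad\Delta w_\pm\le\tfrac12(1\pm g)m.$$

*Proof.* Let $\nu=m\,dA-\Delta w\ge0$. By Proposition 6, every real test function $\eta$ satisfies
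$$\Big|\int\eta gm\,dA\Big|\le\frac1{C_0}\int|\eta|m\,dA\le\int(w+M)|\Delta\eta|\,dA+\int|\eta|\,d\nu.$$
Apply the Hahn–Banach theorem to the subspace of pairs $((w+M)\Delta\eta,\eta)$ in $L^1(dA)\oplus_1L^1(\nu)$. We obtain real functions $v,\gamma$ with $|v|\le w+M$ and $|\gamma|\le1$ such that
$$\int\eta gm\,dA=\int v\,\Delta\eta\,dA+\int\gamma\eta\,d\nu.$$
That is, $\Delta v=gm-\gamma\nu$. Put $w_\pm=\frac12(w+M\pm v)\ge0$. Then
$$\Delta w_\pm=\tfrac12(1\pm g)m-\tfrac12(1\pm\gamma)\nu\le\tfrac12(1\pm g)m.\qquad∎$$

A majority vote amplifies this small bias.

**Proposition 8.** *Let $w,m$ be as in Lemma 7, and let $\theta$ be measurable with $0<\delta\le\theta\le1-\delta$. Then there are $w_1,w_2\ge0$ and a constant $K=K(M,\delta)$ such that*
$$w_1+w_2=w+K,\qquad\Delta w_1\le\theta m,\qquad\Delta w_2\le(1-\theta)m.$$

*Proof.* For odd $n$, let $\pi_n(t)$ be the probability that $n$ independent signs, each of mean $t$, have a positive sum. This polynomial is strictly increasing on $[-1,1]$, and $\pi_n(-t)=1-\pi_n(t)$. By the law of large numbers we can fix $n$ with $\pi_n(1/C_0)\ge1-\delta$. Then $g=\pi_n^{-1}(\theta)$ satisfies $|g|\le1/C_0$.

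Apply Lemma 7 with this $g$, then apply it to both pieces, and continue for $n$ generations. We get functions $w_\epsilon\ge0$, indexed by $\epsilon\in\{\pm1\}^n$, with
$$\sum_\epsilon w_\epsilon=w+(2^n-1)M,\qquad\Delta w_\epsilon\le m\prod_{j=1}^n\frac{1+\epsilon_jg}2.$$
Let $w_1$ be the sum of those $w_\epsilon$ with $\sum_j\epsilon_j>0$, and let $w_2$ be the sum of the others. ∎

## 3. Rounding the zeros

We use the Beck–Fiala theorem [BF] in the following form, and recall its proof.

**Lemma 9.** *Let $(\varphi_j)$ be countably many vectors in $\mathbb R^n$ with $\sum_j|\varphi_j(k)|\le A$ for each $k$. For every $\theta\in[0,1]^n$ there is $\varepsilon\in\{0,1\}^n$ with $|\langle\varepsilon-\theta,\varphi_j\rangle|\le A$ for all $j$.*

*Proof.* Start at $x=\theta$. Call $k$ *floating* if $0<x_k<1$. Call $j$ *active* if the sum of $|\varphi_j(k)|$ over the floating $k$ exceeds $A$. While floating coordinates remain, they outnumber the active indices. So we can move the floating coordinates, orthogonally to all active $\varphi_j$, until one of them reaches $0$ or $1$. Repeat until none remain.

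When $j$ first becomes inactive, $\langle x-\theta,\varphi_j\rangle=0$. Afterwards each floating coordinate has net change at most $1$, so the final error is at most $A$. ∎

For a half-open dyadic interval $I\subset\mathbb R$, let $Q_I=I\times(|I|/2,|I|]$. Let $c_I$ be the centre of $Q_I$ and $\hat I$ the parent of $I$. Fix $z\in\mathbb H$ and write
$$\beta(z,a)=y_aJ(a),\qquad J(a)=\frac{4y_z}{|z-\bar a|^2},\qquad e_I=\frac{y_z|I|^2}{|z-\bar c_I|^3}.$$
Since $|\nabla J(a)|\lesssim y_z|z-\bar a|^{-3}$, we have, uniformly in $z$,
$$|I|\operatorname*{osc}_{Q_I\cup Q_{\hat I}}J\lesssim e_I,\qquad\sum_Ie_I\lesssim\int_{\mathbb H}\frac{y_z\,dA}{|z-\bar\zeta|^3}=2.\tag{4}$$

**Lemma 10.** *For any $a_1,\dots,a_n\in\mathbb H$ and $\theta\in[0,1]^n$, there is $\varepsilon\in\{0,1\}^n$ with*
$$\sup_{z\in\mathbb H}\Big|\sum_k(\varepsilon_k-\theta_k)\beta(z,a_k)\Big|\le C,$$
*where $C$ is an absolute constant.*

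*Proof.* Put $r_I=\frac23|I|$. For integers $j,l\ge0$ with $j+l\ge1$, define
$$\varphi_I(a)=\frac{y_a}{|I|}\mathbf 1_{I\times(0,|I|]}(a),\qquad\varphi_{I,j,l}(a)=\frac{y_a}{|I|}\mathbf 1_{Q_I}(a)\Big(\frac{\bar a-\bar c_I}{r_I}\Big)^j\Big(\frac{a-c_I}{r_I}\Big)^l.$$
On $Q_I$ we have $|a-c_I|/r_I<0.84$. So the sum of the moduli of all these functions is bounded by an absolute constant. Apply Lemma 9 to their real and imaginary parts, evaluated at the points $a_k$. It remains to expand $\beta(z,\cdot)$ in these functions, with coefficients bounded in $\ell^1$ uniformly in $z$.

For $a\in Q_{I_0}$,
$$\beta(z,a)=y_a\sum_{I\supseteq I_0}\big(J(c_I)-J(c_{\hat I})\big)+y_a\big(J(a)-J(c_{I_0})\big).$$
The first term equals $\sum_I|I|(J(c_I)-J(c_{\hat I}))\varphi_I(a)$, summed over all $I$. Its coefficients are $O(e_I)$.

For the second term, expand $(z-\bar a)^{-1}$ and its conjugate in geometric series about the centre of the box. The coefficient of $\varphi_{I,j,l}$ has modulus
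$$|I|\,J(c_I)\,\big(r_I/|z-\bar c_I|\big)^{j+l}.$$
Since $r_I/|z-\bar c_I|\le\frac89$, the sum of these moduli over $j+l\ge1$ is $O(e_I)$. Now use (4). ∎

We need two standard facts. Here the Riesz measure of $u$ is $\Delta u/2\pi$.

* A sequence of subharmonic functions that is locally uniformly bounded above, and does not tend to $-\infty$ locally uniformly, has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function [Hö1, §3.2]. The Riesz measures then converge weakly.
* A subharmonic function on $\mathbb H$ whose Riesz measure is a locally finite sum of unit point masses equals $\log|h|$ for some analytic $h$.

*Proof of Theorem 4.* Assume $f\not\equiv0$. Apply Proposition 8 with
$$w=\Phi-\log|f|,\qquad m=\Delta\Phi,\qquad\theta=\Delta\Phi_1/\Delta\Phi,$$
taking $\theta=\frac12$ where $m=0$. The functions $u_j=\Phi_j-w_j+K/2$ are subharmonic, and
$$u_1+u_2=\log|f|,\qquad u_j\le\Phi_j+K/2.$$
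List the zeros $a_k$ of $f$ with multiplicity. The Riesz measures of $u_1$ and $u_2$ are then $\sum\theta_k\delta_{a_k}$ and $\sum(1-\theta_k)\delta_{a_k}$, for some $\theta_k\in[0,1]$.

Apply Lemma 10 to the first $n$ zeros, and put $d_n=-\sum_{k\le n}(\varepsilon_k-\theta_k)G_{a_k}$. Then $u_1+d_n$ and $u_2-d_n$ are subharmonic. Their Riesz measures are obtained by replacing $\theta_k$ with $\varepsilon_k$ for $k\le n$.

Fix $z\in\mathbb H$ and let $v=u_1+d_n-\Phi_1-K/2$. Then $v\le d_n$ almost everywhere. Transfer to the disc so that $z$ corresponds to $0$. There $v+ML$ is subharmonic. The area mean of $L$ over $\mathbb D$ is $1$, and that of the Green function with pole $a$ is $\frac12(1-|a|^2)$. The sub-mean value inequality therefore gives
$$v(z)\le M-\tfrac12\sum_{k\le n}(\varepsilon_k-\theta_k)\beta(z,a_k)\le M+C.$$
The same argument applies to $u_2-d_n$. Hence, with $C'=C'(M,\delta)$,
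$$\log|f|-\Phi_2-C'\le u_1+d_n\le\Phi_1+C'.$$
A subsequence of $u_1+d_n$ converges in $L^1_{\rm loc}$. The Riesz measure of the limit is carried by the zeros of $f$ and has integer masses. So the limit is $\log|f_1|$ for an analytic $f_1$. The last display gives $|f_1|\le e^{\Phi_1+C'}$ and $|f/f_1|\le e^{\Phi_2+C'}$. In particular, $f_2=f/f_1$ is analytic. ∎

## 4. Proof of Theorem 1

We return to the disc. We use the Cohn–Verbitsky theorem ([CV]; see also [Ry, §3]): for $0<p,q<\infty$,
$$T_{p,q}=H^p\cdot T_{\infty,q},\quad\text{and the first factor can be chosen outer.}\tag{5}$$

This is trivial for $p=\infty$. It also holds for $p<q=\infty$. Indeed, one inclusion is the nontangential maximal theorem. For the other, let $F^*$ be the nontangential maximal function of $F$, and let $H\in H^2$ be the Herglotz integral of $(F^*)^{p/2}$. Then $|F|^{p/2}\lesssim\operatorname{Re}H$, so $H^{2/p}$ is a suitable outer factor.

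Applying (5) to $e^{-\psi}\|f\|$, as in [Ry], gives
$$\mathcal F^\psi_{p,q}(X)=H^p\cdot\mathcal F^\psi_{\infty,q}(X)\qquad(0<p,q\le\infty),\tag{6}$$
with an outer first factor. Splitting that factor into powers proves Theorem 3(a). By (6) and Hölder's inequality on $\mathbb T$ and on Carleson boxes, multiplication is bounded:
$$\mathcal F^{\psi_1}_{p_1,q_1}\times\mathcal F^{\psi_2}_{p_2,q_2}(X)\to\mathcal F^{\psi_1+\psi_2}_{p,q}(X).\tag{7}$$

We next construct majorants with nearly harmonic logarithms. The construction is a scale-dependent version of the outer majorants of [CV]. Let $P(z,\xi)$ be the Poisson kernel and let $0<\epsilon\le1$. Put $\chi(t)=1/\cosh(\epsilon t)$ and
$$\Pi(z,\zeta)=\int_{\mathbb T}P(z,\xi)P(\zeta,\xi)\,d\xi=\frac{1-|z\zeta|^2}{|1-z\bar\zeta|^2},$$
$$S_\epsilon V(z)=\int_{\mathbb D}\Pi(z,\zeta)\,\chi(L(z)-L(\zeta))\,V(\zeta)\,\frac{dA(\zeta)}{1-|\zeta|^2}.$$
In the coordinates $\zeta=r\xi$, $t=L(r)$, we have $dA/(1-|\zeta|^2)=\pi\,dt\,d\xi$.

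**Lemma 11.** *If $0\le V\le1$ and $\|V\|_{T_{\infty,1}}\le1$, then $\|S_\epsilon V\|_{T_{\infty,1}}\le C_\epsilon$.*

*Proof.* Fix an arc $I$. We estimate $\int_{S(I)}S_\epsilon V\,dA/(1-|z|^2)$. The circular means of $\Pi$ equal $1$, and $\chi$ is integrable. By Fubini's theorem, the points $\zeta\in S(3I)$ contribute at most $C_\epsilon|I|$.

If $z\in S(I)$ and $\zeta\notin S(3I)$, then $|1-z\bar\zeta|\gtrsim|I|$. The angular integral of $\Pi$ over such $\zeta$ with $L(\zeta)=t$ is therefore at most a constant times
$$\min\Big(1,\frac{e^{-L(z)}+e^{-t}}{|I|}\Big)\le\Big(\frac{e^{-L(z)}+e^{-t}}{|I|}\Big)^{\epsilon/2}.$$
Integrate in $t$ against $\chi(L(z)-t)\le2e^{-\epsilon|L(z)-t|}$. These $\zeta$ thus contribute at most $C_\epsilon((1-|z|^2)/|I|)^{\epsilon/2}$ to $S_\epsilon V(z)$. Integration over $S(I)$ again gives at most $C_\epsilon|I|$. ∎

Let $\psi$ be regular, $q<\infty$ and $\|h\|_{\mathcal F^\psi_{\infty,q}(X)}=1$. Put $V=(e^{-\psi}\|h\|)^q$. Since $\log\|h\|$ is subharmonic, so is $Ve^{CL}$ for large $C$. Hence, with $U_z=\{\zeta:|\zeta-z|<(1-|z|)/2\}$,
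$$V(z)\lesssim\int_{U_z}V\,d\lambda\lesssim1.\tag{8}$$

**Lemma 12.** *For this $V$ and $0<\epsilon\le1$, there is $u\in C^2(\mathbb D)$ with*
$$V\le e^u,\qquad|\widetilde\Delta u|\le5\epsilon,\qquad\|e^u\|_{T_{\infty,1}}\le C(\epsilon,q,\psi).$$

*Proof.* Define
$$W(\xi,t)=\int_{\mathbb D}P(\zeta,\xi)\,\chi(t-L(\zeta))\,V(\zeta)\,\frac{dA(\zeta)}{1-|\zeta|^2},$$
$$U(z,t)=\int_{\mathbb T}P(z,\xi)\log W(\xi,t)\,d\xi,\qquad u(z)=U(z,L(z)).$$
By (8), $W$ is bounded. For $t$ in a compact set it is also bounded away from $0$.

Since $|\chi'|\le\epsilon\chi$ and $|\chi''|\le\epsilon^2\chi$, we have $|U_t|\le\epsilon$ and $|U_{tt}|\le2\epsilon^2$. Since $|\nabla_zP|=2P/(1-|z|^2)$, we also have $|\nabla_zU_t|\le2\epsilon/(1-|z|^2)$. As $U$ is harmonic in $z$,
$$\Delta u=2\nabla_zU_t\cdot\nabla L+U_t\,\Delta L+U_{tt}|\nabla L|^2.$$
Together with $|\nabla L|\le2/(1-|z|^2)$, this gives $|\widetilde\Delta u|\le5\epsilon$.

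Restricting the integral defining $W$ to $U_z$ and using (8) gives
$$W(\xi,L(z))\gtrsim(1-|z|^2)P(z,\xi)V(z).$$
The harmonicity of $\zeta\mapsto\log|1-\bar z\zeta|$ gives $\int P(z,\xi)\log[(1-|z|^2)P(z,\xi)]\,d\xi=0$. Hence $e^u\gtrsim V$.

Finally, Jensen's inequality gives $e^u\le S_\epsilon V$. Apply Lemma 11 and add a constant to $u$. ∎

*Proof of Theorem 1.* By (7), only the factorization remains. Let $\psi=\psi_1+\psi_2$ and $f\ne0$. By (6), $f=gh$ with $g$ outer, $\|g\|_{H^p}\lesssim\|f\|$ and $\|h\|_{\mathcal F^\psi_{\infty,q}}=1$. Taking powers, write $g=g_1g_2$ with $\|g_1\|_{H^{p_1}}\|g_2\|_{H^{p_2}}=\|g\|_{H^p}$.

Take $u$ from Lemma 12, or $u=0$ if $q=\infty$, and put
$$\Phi_j=\psi_j+u/q_j.$$
Then
$$\|h(z)\|\le e^{\Phi_1(z)+\Phi_2(z)},\qquad\|e^{\Phi_j-\psi_j}\|_{T_{\infty,q_j}}\lesssim1,\qquad|\widetilde\Delta(\Phi_j-\psi_j)|\le5\epsilon/q_j.\tag{9}$$
For a small fixed $\epsilon$, both $\Phi_j$ are regular, with bounds independent of $f$. Theorem 4 gives $h=h_1h_2$ with $|h_j|\lesssim e^{\Phi_j}$. By (9), $\|h_j\|_{\mathcal F^{\psi_j}_{\infty,q_j}}\lesssim1$. By (6), $f=(g_1h_1)(g_2h_2)$ is the required factorization. ∎

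*Proof of Corollary 2.* Let $\omega\in\mathcal D$. Then $\int_r^1\widehat\omega(t)(1-t)^{-1}dt\approx\widehat\omega(r)$. Since integral means increase with the radius,
$$\|f\|^p_{A^p_\omega}\approx\int|f|^p\,\widehat\omega\,\frac{dA}{1-|z|^2}\approx\|\widehat\omega^{1/p}f\|_{T_{p,p}}^p.$$
Define $\kappa(L(r))=-\log\widehat\omega(r)$. For $t\ge t'\ge0$,
$$a(t-t')-C\le\kappa(t)-\kappa(t')\le b(t-t')+C.$$
Put $\kappa_R(t)=R^{-2}\int_0^R\int_0^R\kappa(t+t_1+t_2)\,dt_1\,dt_2$. Then $\kappa_R-\kappa$ is bounded, $a-C/R\le\kappa_R'\le b+C/R$, and $\kappa_R''=O(1/R)$. Since
$$\widetilde\Delta(\kappa_R\circ L)=\kappa_R'(L)+|z|^2\kappa_R''(L),$$
the function $\kappa_R\circ L$ is regular for large $R$.

Applying this to $\omega_1$ and $\omega_2$ gives regular $\psi_j$ with $e^{-\psi_j}\approx\widehat\omega_j^{1/p_j}$. Thus $A^{p_j}_{\omega_j}=\mathcal F^{\psi_j}_{p_j,p_j}$ and $A^p_\omega=\mathcal F^{\psi_1+\psi_2}_{p,p}$. Theorem 1 applies. ∎

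## 5. Vector-valued functions

The next two lemmas use familiar ideas: atomization of Riesz measures and explicit $\bar\partial$ kernels [Se, OC], and the Koszul construction [Hö2]. For radial versions of Lemma 13, see [AD]. Both statements are conformally invariant, and we prove them in $\mathbb H$.

**Lemma 13.** *If $\Psi\in C^2$ and $0\le\widetilde\Delta\Psi\le M$, then there are analytic $a,b$ with $|a|+|b|\approx e^\Psi$. The constants depend only on $M$.*

*Proof.* Let $\mu$ be the Riesz measure of $\Psi$, and fix an integer $n>2M$. For $h\in\{\frac34,1\}$, define $\Lambda_h$ as follows. Divide each dyadic $I$ into $n$ equal intervals, and take the points at height $h|I|$ above their left endpoints. The sets $\Lambda_{3/4}$ and $\Lambda_1$ are disjoint, and their union is hyperbolically separated.

Fix $h$. Give each point of $\Lambda_h\cap Q_I$ the mass
$$\theta=\frac1{nh|I|}\int_{Q_I}y\,d\mu\le1.$$
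Let $\Omega$ be a finite union of boxes $Q_I$. Round the masses at the points $a_k\in\Lambda_h\cap\Omega$ by Lemma 10, and put $\rho=\sum\varepsilon_k\delta_{a_k}-\mu|_\Omega$.

On each $Q_I\subset\Omega$, the measure $y(\sum\theta_k\delta_{a_k}-\mu)$ has mass zero and variation at most $2M|I|$. So (4) and Lemma 10 give $|\int\beta(z,\cdot)\,d\rho|\lesssim1$ for all $z$.

The kernel $R(z,\zeta)=G_\zeta(z)-\frac12\beta(z,\zeta)$ is nonnegative. It has a logarithmic singularity on the diagonal and is $O(\beta^2)$ away from it. Hence $\int R(z,\cdot)\,d\mu\lesssim M$. Also $\sum_{\zeta\in\Lambda_h}R(z,\zeta)\le C_r$ if $z$ has hyperbolic distance more than $r$ from $\Lambda_h$.

It follows that the subharmonic function $\Psi-\int G_\zeta\,d\rho(\zeta)$ is at most $\Psi+C$ everywhere, and at least $\Psi-C_r'$ at such points $z$. Let $\Omega$ increase to $\mathbb H$ and pass to a subsequence. The limit is $\log|a_h|$ for an analytic $a_h$, and it satisfies the same bounds. For small $r$, every point has distance more than $r$ from one of the two sets $\Lambda_h$. So we can take $a=a_{3/4}$ and $b=a_1$. ∎

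**Lemma 14.** *Let $\Psi,a,b$ be as in Lemma 13, and let $\Theta\in C^2$ satisfy $0<\delta\le\widetilde\Delta\Theta\le M$. Every analytic $X$-valued $f$ with $\|f\|\le e^{\Theta+2\Psi}$ can be written as $f=af_1+bf_2$, with $f_j$ analytic and $\|f_j\|\le C(M,\delta)e^{\Theta+\Psi}$.*

*Proof.* We may assume $\delta\le1$. Put
$$Z=|a|^2+|b|^2,\qquad\varpi=f\,\overline{(a'b-ab')}\,Z^{-2}.$$
On the disc $|\zeta-z|<y_z/2$ we can write $\Psi=\operatorname{Re}H+O(M)$ with $H$ analytic. Cauchy's estimates for $ae^{-H}$ and $be^{-H}$ give $|a'b-ab'|\lesssim e^{2\Psi}/y$. Thus $\|\varpi\|\lesssim e^\Theta/y$.

By Lemma 13, there are analytic $c,d$ with $|c|+|d|\approx y^\delta e^\Theta$. Define the Bochner integral
$$v(z)=\frac1\pi\int_{\mathbb H}\frac{c(z)\overline{c(\zeta)}+d(z)\overline{d(\zeta)}}{|c(\zeta)|^2+|d(\zeta)|^2}\Big(\frac{\zeta-\bar\zeta}{z-\bar\zeta}\Big)^2\frac{\varpi(\zeta)}{z-\zeta}\,dA(\zeta).$$
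Then
$$\|v(z)\|\lesssim e^{\Theta(z)}\int_{\mathbb H}\frac{y_z^\delta\,y^{1-\delta}}{|z-\zeta||z-\bar\zeta|^2}\,dA\lesssim e^{\Theta(z)},$$
because the last integral is finite and independent of $z$. The first two factors in the kernel are analytic in $z$ and equal $1$ at $z=\zeta$. So $v$ is continuous and $\bar\partial v=\varpi$. Set
$$f_1=f\bar a/Z-bv,\qquad f_2=f\bar b/Z+av.$$
Since $\bar\partial(f\bar a/Z)=b\varpi$ and $\bar\partial(f\bar b/Z)=-a\varpi$, both functions are analytic. They satisfy the required identity and bounds. ∎

*Proof of Theorem 3(b).* One direction follows from (7). For the other, put $\sigma_j=-s_j$ and $n=N-1$, so that $n>\sigma_1/\sigma_2$. Take $\psi_j=\sigma_jL$. The proof of Theorem 1 applies to $X$-valued $f$ up to (9). It gives $f=g_1g_2h$ and the functions $\Phi_1,\Phi_2$.

Put $\Psi=\Phi_1/n$. For a small fixed $\epsilon$, both $\Psi$ and $\Phi_2-\Psi$ are regular, uniformly in $f$. Choose $a,b$ with $|a|+|b|\approx e^\Psi$.

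We start from $\|h\|\le e^{\Phi_2+n\Psi}$. For $k=n,n-1,\dots,1$ in turn, apply Lemma 14 to each current piece, with $\Theta=\Phi_2+(k-2)\Psi$. Each of these $\Theta$ is regular. Collecting terms gives
$$h=\sum_{j=0}^na^jb^{n-j}h_j,\qquad|a^jb^{n-j}|\lesssim e^{\Phi_1},\qquad\|h_j\|\lesssim e^{\Phi_2}.$$
By (9) and (6), $f=\sum_{j=0}^n(g_1a^jb^{n-j})(g_2h_j)$ is the required sum of $N$ products. ∎

*Proof of Theorem 3(c).* By projecting onto a $d$-dimensional subspace, we may assume $X=\mathbb C^d$. Fix $0<\sigma<-s$, and put $\sigma_2=-s_2$ and $k=\sigma/(d-1)$. By Lemma 13, choose $a,b$ with $|a|+|b|\approx e^{kL}$. Define
$$f=(a^jb^{d-1-j})_{j=0}^{d-1}.$$
Then $\|f\|\approx e^{\sigma L}$, so $f\in F^s_{p,q}(X)$.

Suppose $f=\sum_{j=1}^Ng_jh_j$ with $h_j\in E$. We work over the field of meromorphic functions. Let $H$ be the $d\times r$ matrix whose columns form a maximal independent subset of the $h_j$. Then $1\le r\le N$, and $f$ lies in the range of $H$.

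Let $T$ be the $(d-1)\times d$ matrix given by $(Tx)_j=ax_j-bx_{j+1}$. Its kernel is spanned by $f$, so $TH$ has rank $r-1$. The signed maximal minors of $r-1$ independent rows of $TH$ form a nonzero analytic vector $c$ with $THc=0$. If $r=1$, take $c=1$.

Therefore $Hc=\phi f$ for a meromorphic $\phi\not\equiv0$. Since $f$ has no zeros, $\phi$ is analytic. Estimating the minors gives
$$|\phi|\,e^{\sigma L}\lesssim\|H\|^r\,e^{(r-1)kL}.\tag{10}$$

The circular means of $\log^+(e^{-\sigma_2L}\|H\|)$ are bounded. This is clear if $E=H^{p_2}(X)$. Otherwise it follows from (6) and (8), which bound each $e^{-\sigma_2L}\|h_j\|$ by the modulus of an $H^{p_2}$ function. The circular means of $\log|\phi|$ are bounded below near the boundary.

Take logarithmic means in (10), divide by $L$, and let the radius tend to $1$. We obtain
$$\sigma\le r\sigma_2+(r-1)k\le N\sigma_2+\frac{(N-1)\sigma}{d-1}.$$
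Rearranging and letting $\sigma\uparrow-s$ completes the proof. ∎

## 6. Independence of the order of differentiation

Let $D^\alpha\sum x_nz^n=\sum(1+n)^\alpha x_nz^n$. Rydhe defines $F^s_{p,q}(X)$, for $s\in\mathbb R$, by the condition
$$(1-|z|)^{\alpha-s}\|D^\alpha f\|\in T_{p,q},\qquad\alpha>s.$$
He assumes $q\ge1$ in order to show that this does not depend on $\alpha$. The next proposition removes that restriction. So Theorem 3 holds with his definition for all $0<p,q\le\infty$.

**Proposition 15.** *For $\sigma,\tau>0$ and $0<p,q\le\infty$, the operator $D^{\tau-\sigma}$ is an isomorphism of $F^{-\sigma}_{p,q}(X)$ onto $F^{-\tau}_{p,q}(X)$.*

*Proof.* By symmetry it suffices to prove boundedness. Write $f=gh$ as in (6), with $h$ of norm $1$, and put $H=e^{-\sigma L}\|h\|$. Define
$$K_A(z,\zeta)=\frac{(1-|z|^2)^\tau(1-|\zeta|^2)^A}{|1-z\bar\zeta|^{\tau+A}},\qquad g^*(z)=\sup_{\zeta\in\mathbb D}|g(\zeta)|\Big(\frac{1-|\zeta|^2}{|1-z\bar\zeta|}\Big)^{2/p}.$$
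Since $f$ has polynomial growth, it is reproduced by the Bergman kernel with weight $(1-|\zeta|^2)^m$ for every large integer $m$. We use the classical estimate $|D^{\gamma}(1-w)^{-m-2}|\lesssim|1-w|^{-m-2-\gamma}$, valid for $m+2+\gamma>0$. With $A=m+2-\sigma-2/p$, it gives
$$e^{-\tau L(z)}\|D^{\tau-\sigma}f(z)\|\lesssim g^*(z)F(z),\qquad F(z)=\int K_A(z,\zeta)H(\zeta)\,d\lambda(\zeta).$$
By (5), $T_{p,\infty}\cdot T_{\infty,q}\subset T_{p,q}$. It therefore suffices to bound $g^*$ in $T_{p,\infty}$ and $F$ in $T_{\infty,q}$.

The bound for $g^*$ is trivial if $p=\infty$. Otherwise, let $\mathcal M$ be the Hardy–Littlewood maximal operator. Poisson majorization gives
$$|g(\zeta)|^{p/2}\lesssim\frac{|\xi-\zeta|}{1-|\zeta|}\,\mathcal M(|g|^{p/2})(\xi).$$
For $z\in\Gamma(\xi)$ we have $|\xi-\zeta|\lesssim|1-z\bar\zeta|$. Hence $\|g^*\|_{T_{p,\infty}}\lesssim\|g\|_{H^p}$.

For $A>1$ we have the standard bound $\int K_A(z,\cdot)\,d\lambda\lesssim1$. This bounds $F$ when $q=\infty$. For $q<\infty$, put $r=\min(1,q)$. Then
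$$F(z)^q\lesssim\int K_A(z,\zeta)^rH(\zeta)^q\,d\lambda(\zeta).$$
For $q\ge1$ this is Hölder's inequality. For $q<1$, split the integral into Whitney boxes, and use (8) and the subadditivity of $t^q$.

Choose $0<\epsilon\le\min(1,r\tau)$, and take $m$ so large that $rA\ge2+\epsilon$. Since $1-|z|^2$ and $1-|\zeta|^2$ are at most $2|1-z\bar\zeta|$,
$$K_A^r\lesssim\frac{(1-|\zeta|^2)^2}{|1-z\bar\zeta|^2}\Big(\frac{(1-|z|^2)(1-|\zeta|^2)}{|1-z\bar\zeta|^2}\Big)^\epsilon\lesssim(1-|\zeta|^2)\,\Pi(z,\zeta)\,\chi(L(z)-L(\zeta)).$$
Thus $F^q\lesssim S_\epsilon(H^q)$, and Lemma 11 completes the proof. ∎

## References

[AD] E. Abakumov, E. Doubtsov, *Moduli of holomorphic functions and logarithmically convex radial weights*, arXiv:1301.6216.

[BF] J. Beck, T. Fiala, *"Integer-making" theorems*, Discrete Appl. Math. 3 (1981), 1–8.

[BP] H. Brezis, A. C. Ponce, *Kato's inequality up to the boundary*, Commun. Contemp. Math. 10 (2008).

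[CL] J. Chen, B. Liu, *Weak factorization and Hankel forms for holomorphic Hardy type tent spaces*, arXiv:2612.14473.

[CV] W. S. Cohn, I. E. Verbitsky, *Factorization of tent spaces and Hankel operators*, J. Funct. Anal. 175 (2000), 308–329.

[DRWW] Y. Duan, J. Rättyä, S. Wang, F. Wu, *Two weight inequality for Hankel form on weighted Bergman spaces induced by doubling weights*, arXiv:2209.03092.

[Hö1] L. Hörmander, *Notions of Convexity*, Birkhäuser, 1994.

[Hö2] L. Hörmander, *Generators for some rings of analytic functions*, Bull. Amer. Math. Soc. 73 (1967).

[Ho] C. Horowitz, *Factorization theorems for functions in the Bergman spaces*, Duke Math. J. 44 (1977), 201–213.

[HS] C. Horowitz, Y. Schnaps, *Factorization of functions in weighted Bergman spaces*, Ann. Scuola Norm. Sup. Pisa (4) 29 (2000), 891–903.

[KR] T. Korhonen, J. Rättyä, *Zero sequences, factorization and sampling measures for weighted Bergman spaces*, arXiv:1709.09956.

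[OC] J. Ortega-Cerdà, *Multipliers and weighted $\bar\partial$ estimates*, arXiv:math/9912139.

[PR] J. Á. Peláez, J. Rättyä, *Weighted Bergman spaces induced by rapidly increasing weights*, arXiv:1210.3311.

[PZ] J. Pau, R. Zhao, *Weak factorization and Hankel forms for weighted Bergman spaces on the unit ball*, arXiv:1407.4632.

[Ry] E. Rydhe, *On the characterization of Triebel–Lizorkin type spaces of analytic functions*, arXiv:1609.09229.

[Se] K. Seip, *On Korenblum's density condition for the zero sequences of $A^{-\alpha}$*, J. Anal. Math. 67 (1995).

*Attribution.* The averaging step in the proof of Theorem 4, which replaces the Green function by $\beta/2$, goes back to D. Luecking, *Zero sequences for Bergman spaces*, Complex Variables 30 (1996).
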